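# A direct proof of the existence of truncated resolution model structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedermann constructed the $n$-truncated resolution model structure on cosimplicial objects using Bousfield–Friedlander localization and the spiral exact sequence. We give a short proof that uses neither. We take an explicit description of the cofibrations as their definition. The axioms then follow from one lemma about pushouts and the two-out-of-three property.

## 1. The theorem

Let $\mathcal M$ be a pointed left proper model category, and write $[-,-]$ for maps in $\mathrm{Ho}\,\mathcal M$. Let $\mathcal G$ be a class of fibrant objects that are group objects in $\mathrm{Ho}\,\mathcal M$, closed under loops.

A map $A\to B$ is *$\mathcal G$-monic* if $[B,G]\to[A,G]$ is onto for all $G\in\mathcal G$. An object $I$ is *$\mathcal G$-injective* if $[-,I]$ takes $\mathcal G$-monic maps to surjections. A fibration is *$\mathcal G$-injective* if it has the right lifting property for all $\mathcal G$-monic cofibrations. We make the standing assumption of the theory [Bo2, 3.1; Bi, Theorem 2.17]: every object of $\mathrm{Ho}\,\mathcal M$ has a $\mathcal G$-monic map to a $\mathcal G$-injective object.

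Let $c\mathcal M$ be the category of cosimplicial objects, with its external simplicial structure. Write $L^s$ and $M^s$ for latching and matching objects. A map $X\to Y$ in $c\mathcal M$ is

- a *$\mathcal G$-equivalence* if $[Y^\bullet,G]\to[X^\bullet,G]$ is a weak equivalence of simplicial groups for all $G\in\mathcal G$;
- a *$\mathcal G$-cofibration* if it is a Reedy cofibration and these maps of simplicial groups are fibrations;
- a *$\mathcal G$-fibration* if each $X^s\to Y^s\times_{M^sY}M^sX$ is a $\mathcal G$-injective fibration.

Bousfield, generalizing Dwyer–Kan–Stover [DKS1], proved that these classes make $c\mathcal M$ a pointed left proper simplicial model category [Bo2, Theorem 3.3]. This is the *$\mathcal G$-structure*, the structure to be truncated. In $c\mathcal M$, the unqualified words *cofibration, fibration, trivial, cofibrant* and *fibrant* will always refer to it.

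Fix $n\ge0$. Given $f\colon X\to Y$, choose cofibrant approximations $\tilde X\to X$ and $\tilde Y\to Y$, for example Reedy ones, and a map $\tilde f\colon\tilde X\to\tilde Y$ covering $f$. Put
$$QX=\mathrm{sk}_{n+1}\tilde X,\qquad Qf=\mathrm{sk}_{n+1}\tilde f,$$
and let $\alpha_X\colon QX\to X$ be the canonical map. Biedermann's *$n$-$\mathcal G$-structure* consists of the following classes.

- The weak equivalences, or *$n$-$\mathcal G$-equivalences*, are the maps $f$ for which $Qf$ is a $\mathcal G$-equivalence.
- The fibrations are the $\mathcal G$-fibrations.
- The *$n$-$\mathcal G$-cofibrations* are the maps with the left lifting property for all fibrations that are $n$-$\mathcal G$-equivalences.

**Theorem** (Biedermann [Bi, Theorem 3.5]). *The $n$-$\mathcal G$-structure is a pointed, simplicial, left proper model structure on $c\mathcal M$. It has functorial factorizations if the $\mathcal G$-structure does.*

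### Previous work

The only proof I know of is Biedermann's. He checks that $Q$ satisfies the duals of the Bousfield–Friedlander axioms. This check is short, but the proof rests on three results besides the existence of the $\mathcal G$-structure:

1. the Bousfield–Friedlander theorem [BF, Theorem A.7], in Bousfield's improved form [Bo1, Theorem 9.3 and Remark 9.5];
2. its simplicial refinement [Bo1, Theorem 9.7];
3. the spiral exact sequence [DKS2, 8.1], used to show that natural homotopy groups detect $\mathcal G$-equivalences. Its construction for general cosimplicial resolution model categories is given in [BRS, Appendix A].

There are later proofs and extensions of (1) by Stanculescu [S], Biedermann–Chorny [BC, Appendix A] and Carmona [C]. In [S] and [C] the new class of maps is defined by a lifting property. Its members are then produced with a lemma on cubical diagrams [S, Lemmas 2.3 and 2.4].

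### What is new

The proof below uses none of (1)–(3) and no other localization theorem. It treats two classes of maps side by side: the *low* maps, which are isomorphisms on natural homotopy groups in degrees $\le n$, and the *high* maps, which are isomorphisms in degrees $>n$. We build the model structure directly on the high cofibrations. Because high maps also satisfy two-out-of-three, the lifting axiom reduces to one pushout and one factorization, and the simplicial axiom reduces to a short induction. A lifting argument straight from the definition of $\mathcal G$-fibration replaces the spiral exact sequence.

Several ingredients are borrowed. That the $n$-$\mathcal G$-cofibrations are the high cofibrations is part of [Bi, Lemma 3.8], where it is deduced after the theorem. Our Lemma 2 and a special case of Lemma 3 occur in Biedermann's proof. The latching criterion in Lemma 1 is Bousfield's [Bo2, 3.13]. The factorization in Step 1 is dual to that of [BF] and [Bo1], and Step 2 is a variant of the usual retract argument. All of these are proved below.

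Apart from the existence of the $\mathcal G$-structure, we quote one elementary fact from [Bo2]: a fibrant object $I$ is $\mathcal G$-injective if and only if $I\to *$ is a $\mathcal G$-injective fibration [Bo2, Lemma 3.7]. The remaining background is textbook material on simplicial sets, Reedy structures and homotopy pushouts [GJ; H, Chapters 9, 13, 15].

## 2. Low and high maps

For $G\in\mathcal G$ let $\underline G$ be the constant cosimplicial object. Its matching maps are $G\to *$ in degree $0$ and isomorphisms in positive degrees, so $\underline G$ is fibrant. The constant-object functor preserves weak equivalences and finite products, so $\underline G$ is a group object in $\mathrm{Ho}(c\mathcal M)$.

Simplicial groups are Kan complexes, so the cofibrant objects of $c\mathcal M$ are exactly the Reedy cofibrant ones. For any $X$ we have the derived mapping space
$$E_G(X)=\mathrm{map}(\tilde X,\underline G)=\mathrm{Hom}_{\mathcal M}(\tilde X^\bullet,G).$$
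It is a Kan complex, pointed by the zero map. It is also a group object in the homotopy category of pointed spaces, naturally in $X$. Hence the *natural homotopy groups*
$$\pi_s(X;G)=\pi_sE_G(X),\qquad s\ge0,$$
are contravariant functors from $\mathrm{Ho}(c\mathcal M)$ to groups, including for $s=0$.

**Definition.** A map is *low* if it induces isomorphisms on $\pi_s(-;G)$ for all $s\le n$ and all $G\in\mathcal G$. It is *high* if it does so for all $s>n$ and all $G\in\mathcal G$.

Both classes contain the $\mathcal G$-equivalences, satisfy two-out-of-three, and are closed under retracts.

**Lemma 1.** *A map that is both low and high is a $\mathcal G$-equivalence.*

*Proof.* We may assume that the map is a cofibration $i\colon A\to B$ between cofibrant objects. For $G\in\mathcal G$, the Kan fibration
$$i^*\colon\mathrm{Hom}(B^\bullet,G)\to\mathrm{Hom}(A^\bullet,G)$$
is an isomorphism on every $\pi_s$ at the base point. It is a map of homotopy group objects, so by translation the same holds at all base points. Thus $i^*$ is a trivial Kan fibration.

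Put $D^s=A^s\sqcup_{L^sA}L^sB$. A map $D^s\to G$ is the same as a lifting problem for $\partial\Delta^s\subset\Delta^s$ against $i^*$, and a solution is an extension over $B^s$. So $\mathrm{Hom}(B^s,G)\to\mathrm{Hom}(D^s,G)$ is onto. The object $D^s$ is cofibrant, since $L^sB$ is cofibrant and $L^sA\to A^s$ is a cofibration. As $G$ is fibrant, $[B^s,G]\to[D^s,G]$ is onto as well. Therefore each $D^s\to B^s$ is a $\mathcal G$-monic cofibration.

A lift of $i$ against a map $X\to Y$ is built degree by degree. The step in degree $s$ is to lift $D^s\to B^s$ against $X^s\to Y^s\times_{M^sY}M^sX$. If $X\to Y$ is a $\mathcal G$-fibration, every step is possible by definition. So $i$ is a trivial cofibration. ∎

**Lemma 2.** *The map $\alpha_X\colon QX\to X$ is low, and $\pi_s(QX;G)=0$ for $s>n$. The $n$-$\mathcal G$-equivalences are exactly the low maps.*

*Proof.* The latching maps of $QX$ are those of $\tilde X$ in degrees $\le n+1$ and are isomorphisms in higher degrees. So $QX$ is cofibrant. Since $\mathrm{Hom}(-,G)$ turns colimits into limits,
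$$E_G(QX)=\mathrm{cosk}_{n+1}E_G(X).$$
This Kan complex agrees with $E_G(X)$ in dimensions $\le n+1$, so $\alpha_X$ is low. For $s>n$, every map into it from $\partial\Delta^{s+1}$ extends over $\Delta^{s+1}$, so its $\pi_s$ vanishes.

It follows that $Qf$ is always high, and that $Qf$ is low exactly when $f$ is. Now apply Lemma 1. ∎

**Lemma 3.** *Consider a pushout square*
$$\begin{array}{ccc}A&\xrightarrow{\ u\ }&X\\ {\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle i'}\\ B&\xrightarrow{\ u'\ }&P\end{array}$$
*in which $i$ is a high cofibration. Then $i'$ is a high cofibration. If moreover $u$ is low, then $u'$ is low.*

*Proof.* The $\mathcal G$-structure is left proper, so the square is a homotopy pushout, and $E_G$ turns it into a homotopy pullback. Consider the homomorphism
$$\varphi_s\colon\pi_s(P;G)\longrightarrow\pi_s(B;G)\times_{\pi_s(A;G)}\pi_s(X;G),\qquad s\ge0.$$
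By the Mayer–Vietoris sequence of a homotopy pullback, $\varphi_s$ is onto, and its kernel is trivial provided that
$$\pi_{s+1}(B;G)\times\pi_{s+1}(X;G)\to\pi_{s+1}(A;G),\qquad(b,x)\mapsto(i^*b)^{-1}(u^*x),$$
is onto. So $\varphi_s$ is an isomorphism whenever $i^*$ or $u^*$ is an isomorphism in degree $s+1$.

For $s>n$, both $\varphi_s$ and $i^*$ are isomorphisms. Hence $i'$ is high. If $u$ is low, then in every degree one of $i^*$ and $u^*$ is an isomorphism, so every $\varphi_s$ is an isomorphism. Since $u^*$ is an isomorphism for $s\le n$, the map $u'$ is low. ∎

## 3. Proof of the theorem

We show that the low maps, the high cofibrations and the fibrations are the weak equivalences, cofibrations and fibrations of a model structure with the stated properties.

**Step 1. Every map $f\colon X\to Y$ factors as a high cofibration followed by a low fibration.**

Factor $Qf$ as a cofibration $j\colon QX\to B$ followed by a $\mathcal G$-equivalence $w\colon B\to QY$. By Lemma 2, $j$ is high and $\alpha_X$ is low. Let $P=X\sqcup_{QX}B$. By Lemma 3, $X\to P$ is a high cofibration and $B\to P$ is low.

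The maps $f$ and $\alpha_Yw$ induce a map $P\to Y$. Its composite with $B\to P$ is the low map $\alpha_Yw$, so $P\to Y$ is low. Factor it as a trivial cofibration $P\to Z$ followed by a fibration $Z\to Y$. Then $X\to Z\to Y$ is the required factorization.

**Step 2. High cofibrations lift against low fibrations.**

Let $i\colon A\to B$ be a high cofibration and $p\colon X\to Y$ a low fibration. Suppose $a\colon A\to X$ and $b\colon B\to Y$ satisfy $pa=bi$. Put $P=X\sqcup_AB$. By Step 1, the map $(p,b)\colon P\to Y$ factors as a high cofibration $P\to Z$ followed by a low map $q\colon Z\to Y$.

The composite $k\colon X\to P\to Z$ is a high cofibration by Lemma 3. It is also low, because $qk=p$. By Lemma 1 it is a trivial cofibration. Since $p$ is a fibration, there is a map $r\colon Z\to X$ with $rk=\mathrm{id}_X$ and $pr=q$. The composite
$$h\colon B\to P\to Z\xrightarrow{\ r\ }X$$
satisfies $hi=rka=a$ and $ph=b$.

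**Step 3. The model structure.**

By Lemma 1, the high cofibrations that are also low are exactly the trivial cofibrations. The fibrations have not changed. So the other factorization axiom and the other lifting axiom are those of the $\mathcal G$-structure. The limit, two-out-of-three and retract axioms are clear. We therefore have a model structure on the pointed category $c\mathcal M$.

By Lemma 2, its weak equivalences are the $n$-$\mathcal G$-equivalences. In any model category, the cofibrations are the maps that lift against all fibrations that are weak equivalences. So the high cofibrations are the $n$-$\mathcal G$-cofibrations, and our structure is the $n$-$\mathcal G$-structure.

Left properness is the second assertion of Lemma 3.

If the $\mathcal G$-structure has functorial factorizations, use them to choose $\tilde X$ and to make the two factorizations in Step 1. Then Step 1 is functorial. The other factorization is unchanged, so it is functorial too.

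**Step 4. The simplicial axiom.**

Let $i\colon A\to B$ be a high cofibration and $p\colon X\to Y$ a fibration. The $\mathcal G$-structure is simplicial, so
$$\mathrm{map}(B,X)\to\mathrm{map}(A,X)\times_{\mathrm{map}(A,Y)}\mathrm{map}(B,Y)$$
is a Kan fibration. It is trivial if $i$ is low, by Lemma 1. It remains to show that it is trivial if $p$ is low.

For a subcomplex $K\subset\Delta^m$ put
$$B_K=(A\otimes\Delta^m)\sqcup_{A\otimes K}(B\otimes K).$$
By adjunction and Step 2, it suffices to show that each cofibration $i_m\colon B_{\partial\Delta^m}\to B\otimes\Delta^m$ is high. We use induction on $m$, starting from $i_0=i$. For $m\ge1$ consider
$$B_{\Lambda^m_0}\longrightarrow B_{\partial\Delta^m}\xrightarrow{\ i_m\ }B\otimes\Delta^m .$$
Since $\partial\Delta^m=\Lambda^m_0\sqcup_{\partial\Delta^{m-1}}\Delta^{m-1}$, the first map is a pushout of $i_{m-1}$. It is therefore high by Lemma 3. The composite is a trivial cofibration, because the $\mathcal G$-structure is simplicial and $\Lambda^m_0\subset\Delta^m$ is anodyne. By two-out-of-three, $i_m$ is high. This completes the proof. ∎

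## References

[Bi] G. Biedermann, *Truncated resolution model structures*, J. Pure Appl. Algebra 208 (2007). Numbering follows arXiv:math/0602564.

[BC] G. Biedermann and B. Chorny, *Duality and small functors*, Algebr. Geom. Topol. 15 (2015); arXiv:1210.0723.

[BRS] G. Biedermann, G. Raptis and M. Stelzer, *The realization space of an unstable coalgebra*, Astérisque 393 (2017); arXiv:1409.0410.

[Bo1] A. K. Bousfield, *On the telescopic homotopy theory of spaces*, Trans. Amer. Math. Soc. 353 (2001), 2391–2426.

[Bo2] A. K. Bousfield, *Cosimplicial resolutions and homotopy spectral sequences in model categories*, Geom. Topol. 7 (2003), 1001–1053.

[BF] A. K. Bousfield and E. M. Friedlander, *Homotopy theory of Γ-spaces, spectra, and bisimplicial sets*, Lecture Notes in Math. 658, Springer, 1978, 80–130.

[C] V. Carmona, *When Bousfield localizations and homotopy idempotent functors meet again*, arXiv:2203.15849.

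[DKS1] W. G. Dwyer, D. M. Kan and C. R. Stover, *An $E^2$ model category structure for pointed simplicial spaces*, J. Pure Appl. Algebra 90 (1993), 137–152.

[DKS2] W. G. Dwyer, D. M. Kan and C. R. Stover, *The bigraded homotopy groups $\pi_{i,j}X$ of a pointed simplicial space $X$*, J. Pure Appl. Algebra 103 (1995), 167–188.

[GJ] P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Progress in Math. 174, Birkhäuser, 1999.

[H] P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

[S] A. E. Stanculescu, *Note on a theorem of Bousfield and Friedlander*, Topology Appl. 155 (2008); corrected version, arXiv:0806.4547.
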